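\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tG}{\widetilde{G}}
\newcommand{\Uu}{\mathbb{U}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\inv}{^{-1}}
\newcommand{\tp}{\operatorname{tp}}

\begin{document}

\title{The stabilizer theorem without amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hrushovski's stabilizer theorem, for arbitrary
S1-ideals and with all of its conclusions. The independence theorem and the
theory of stable relations are replaced by two remarks on indiscernible
sequences. The main step of the proof is valid over any set of parameters, and
for partial types.
\end{abstract}

\maketitle

\section{Introduction}

The stabilizer is a device for finding a group close to a set that is almost
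closed under multiplication. It originates in Zilber's work on stable groups,
and was later carried over to simple theories. Hrushovski \cite{H} showed that
no assumption on the theory is needed, provided one has a suitable ideal of
negligible sets. The Lie group attached to an approximate subgroup, and the
combinatorial theorems of \cite{H}, are derived from this result.

Here is the statement. Let $\tG$ be the group generated by a definable subset
$X$ of a definable group, everything being defined over the base in question.
Types are identified with their sets of realizations; the remaining terms are
recalled in \S\ref{basic}.

\begin{thm}[Stabilizer theorem]\label{main}
Let $M$ be a model, and let $\mu$ be an $M$-invariant S1-ideal on $\tG$,
invariant under left and right translations. Let $q\subseteq\tG$ be a wide
complete type over $M$. Then $S=(q\inv q)^2$ is a wide normal subgroup of $\tG$,
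$\bigwedge$-definable over $M$, and $qq\inv q$ is a coset of $S$. Moreover
$S\smallsetminus q\inv q$ is covered by $M$-definable sets that are not wide.
\end{thm}

This is Theorem 3.5 of \cite{H}, with its non-forking hypothesis (F) omitted.
The simplest earlier proof we know is that of Montenegro, Onshuus and Simon
\cite[2.12--2.14]{MOS}, who had already removed (F). Rodr\'iguez Fanlo
\cite{RF} streamlines their argument and extends it to piecewise hyperdefinable
groups. These proofs share a foundation. One shows that the relation
``$qx\cap qy$ is wide'' is stable, and that a stable invariant relation has a
constant truth value on the independent realizations of two types over a model,
whichever way independence is taken (\cite[Lemma 2.3]{H}, after \cite{KP}).
This gives the amalgamation property known as the independence theorem. In
\cite{MOS} it is applied repeatedly, in five claims comparing the stabilizers
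of two different types. Separate arguments then treat the wide elements of $S$,
normality, and the coset.

When the ideal comes from a measure there is another route to a subgroup inside
$(X\inv X)^2$, due to Sanders \cite{San} and Croot--Sisask \cite{CS}; see
\cite{BGT,MW}. It uses the numerical values of the measure, and does not
identify the group as $(q\inv q)^2$.

The proof below does not use or reprove the independence theorem, and has no
need of forking or of a second stabilizer. We specify the group in advance: $S$
is generated by the quotients $z(z')\inv$, where $z,z'$ begin an indiscernible
sequence. Normality is then an identity. The S1 property applies directly to
such pairs $z,z'$, and the point is that one never has to leave them: a wide
element has a wide supply of partners (Lemma \ref{partner}), and a pair can be
prolonged by any element wide over it (Lemma \ref{lift}). A single computation,
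Proposition \ref{key}, then yields the coset, the group and the last clause of
the theorem.

This computation makes no use of a model or of the completeness of $q$, so we
also obtain:

\begin{thm}\label{general}
Let $B$ be any small set, and let $\mu$ be a proper $B$-invariant S1-ideal on
$\tG$, invariant under right translations. Then the smallest $B$-invariant
subgroup $S$ of bounded index in $\tG$ is wide, normal, and
$\bigwedge$-definable over $B$. If $Q\subseteq\tG$ is wide and
$\bigwedge$-definable over $B$, then $Q\inv Q$ contains every element of $S$
that is wide over $B$, and $S\subseteq(Q\inv Q)^2$.
\end{thm}

For $B=\emptyset$ and $Q=X$ wide, this gives a stabilizer without parameters
inside $(X\inv X)^2$. In \cite[\S4]{H} the parameters are removed afterwards, at
the cost of a higher power of $X$. For related results in the presence of a
measure, see \cite{MW,HKP,H2}.

Several ingredients are borrowed. Lemma \ref{many} is essentially
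\cite[Lemma 2.9]{H}. The use of S1 in the Claim of \S\ref{stab} is the
observation behind \cite[Lemma 2.10]{H}. The set $A$, and the idea of
multiplying a wide element by the letters of a word in turn, come from the proof
of \cite[Theorem 3.5]{H} and appear also in \cite{MOS}. Lemma \ref{partner} is a
form of the covering argument of Ruzsa and Newelski. The group generated by the
$z(z')\inv$ is the familiar component $G^{000}_B$, and its formal properties are
known; see \cite{Gis}. We include proofs of all of these.

\S\ref{pairs} contains three lemmas in which the group plays no role. Theorem
\ref{main} is proved in \S\ref{stab}, and Theorem \ref{general} in the
complements to that section.

\subsection{Basic model theory}\label{basic}

We work in a universal domain $\Uu$, over a small base set $B$. Formulas,
partial types, automorphisms, invariance and indiscernibility are over $B$
unless we say otherwise, and $a\equiv b$ means $\tp(a/B)=\tp(b/B)$. For a
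formula or partial type $P(x,u)$, the solution set of $P(x,c)$ is written
$P(c)$.

For finite tuples, write
\[
a\sim b \quad\text{if $a,b$ are the first two terms of an infinite
indiscernible sequence.}
\]
This relation is $\bigwedge$-definable, by saturation. It is symmetric, since
the sequence can be extended to one indexed by $\mathbb Z$ and read backwards.
We use two textbook facts (see \cite{TZ}).

\begin{enumerate}
\item[(R)] If $\pi$ is a partial type and $\pi(c_i,c_j)$ holds for all $i<j$ in
$\Nn$, then $\pi(c,c')$ holds for some $c\sim c'$.
\item[(M)] If $B$ is a model and $a\equiv b$, then $a\sim c$ and $b\sim c$ for
some $c$.
\end{enumerate}
The first is Ramsey's theorem together with compactness. For the second, extend
$\tp(a/B)$ to a global type finitely satisfiable in $B$, and let $c_i$ realize
it over $Babc_0\ldots c_{i-1}$. Then $a,c_0,c_1,\ldots$ and $b,c_0,c_1,\ldots$
are both indiscernible.

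Definable and $\bigwedge$-definable subsets of $\tG$ may involve a small set of
further parameters, and are required to lie in some $(X\cup X\inv\cup\{1\})^n$.
An \emph{ideal on} $\tG$ is an ideal $\mu$ of definable subsets. An invariant
ideal is \emph{S1} if, for each formula $D(x,u)$ with $D(c)$ a definable subset
of $\tG$,
\[
c\sim c' \ \text{ and }\ D(c)\notin\mu \quad\Longrightarrow\quad
D(c)\cap D(c')\notin\mu .
\]
By invariance, this is the same as \cite[Definition 2.8]{H}.

A $\bigwedge$-definable subset of $\tG$ is \emph{wide} if no member of $\mu$
contains it. An element $a$ is \emph{wide over} a small set $C\supseteq B$ if
$\tp(a/C)$ is wide; when $C=B$ we just say that $a$ is wide. By compactness, a
wide set contains an element wide over any given $C$. If $\mu$ is invariant
under right translations, $a$ is wide over $C$, and $c\in\tG$ is definable over
$C$, then $ac$ is wide over $C$.

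\section{Indiscernible pairs}\label{pairs}

In this section, wideness refers to a fixed invariant S1-ideal $\mu$.

\begin{lem}\label{many}
Let $P(x,u)$ be a partial type and $(c_i:i\in\Nn)$ an indiscernible sequence.
If $P(c_0)$ is wide, so is $\bigcap_i P(c_i)$.
\end{lem}

\begin{proof}
By compactness we may take $P$ to be a formula, and need only show that
$\bigcap_{i<2^m}P(c_i)$ is wide for every $m$. The consecutive blocks of length
$2^m$ form an indiscernible sequence, so S1 gives the step from $m$ to $m+1$.
\end{proof}

\begin{lem}\label{partner}
If $y$ is wide, then the set $\{g: g\sim y\}$ is wide.
\end{lem}

\begin{proof}
Otherwise, by compactness, it lies in a set of the form $D(y)\in\mu$. Since
$\tp(y/B)$ is wide and $\mu$ is invariant, we can successively choose
$y_j\equiv y$ outside $\bigcup_{i<j}D(y_i)$. By (R) there are $u\sim v$ with
$u\equiv y$ and $v\notin D(u)$. Moving $u$ to $y$ by an automorphism gives a
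contradiction.
\end{proof}

\begin{lem}\label{lift}
If $z\sim z'$ and $w$ is wide over $Bzz'$, then $(w,z)\sim(w',z')$ for some
$w'$.
\end{lem}

\begin{proof}
Let $z=z_0,\ z'=z_1,\ z_2,\ldots$ be indiscernible, and let $P=\tp(w,z,z'/B)$.
For fixed $i$, the sequence $((z_i,z_j):j>i)$ is indiscernible and the sets
$P(z_i,z_j)$ are wide. By Lemma \ref{many} they have a common point $w_i$. Thus
\[
(w_i,z_i,z_j)\equiv(w,z,z')\qquad\text{for all } i<j .
\]
Applying (R) to the pairs $(w_i,z_i)$, we find $(u,v)\sim(u',v')$ with
$(u,v,v')\equiv(w,z,z')$. Let $w'$ be the image of $u'$ under an automorphism
taking $(u,v,v')$ to $(w,z,z')$.
\end{proof}

\section{The stabilizer}\label{stab}

From now on, $S$ denotes the set of finite products of elements $z(z')\inv$,
where $z,z'\in\tG$ and $z\sim z'$. It is invariant, and it is a subgroup because
$\sim$ is symmetric.

\begin{prop}\label{key}
Let $\mu,\nu$ be invariant S1-ideals on $\tG$, each invariant under right
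translations. Let $Q\subseteq\tG$ be $\mu$-wide and $\bigwedge$-definable over
$B$, and let $y$ be $\nu$-wide. Then for every $h\in S$ there is $g\equiv y$
with
\[
g\,y\inv h\in Q\inv Q .
\]
\end{prop}

\begin{proof}
Let $A=\{w\in\tG: Qw\cap Q\text{ is $\mu$-wide}\}$. Then
$1\in A\subseteq Q\inv Q$.

\medskip
\noindent{\bf Claim.} \emph{If $w\in A$, $z\in\tG$ and $(w,z)\sim(w',z')$, then
$wz(z')\inv\in A$.}
\medskip

Indeed $Qwz\cap Qz$ is $\mu$-wide, by right invariance. By Lemma \ref{many}, so
is its intersection with $Qw'z'\cap Qz'$. In particular $Qwz\cap Qz'$ is
$\mu$-wide, and translating by $(z')\inv$ proves the Claim.

\medskip
Write $h=h_1\cdots h_k$, with $h_i=z_i(z_i')\inv$ and $z_i\sim z_i'$. Let $C$
consist of $B$, $y$ and all the $z_i,z_i'$. By Lemma \ref{partner} there is
$g\sim y$ which is $\nu$-wide over $C$. Its right translates
\[
w_i=g\,y\inv h_1\cdots h_i\qquad(0\le i\le k)
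\]
are then $\nu$-wide over $C$ as well. Since $(1,g)\sim(1,y)$, the Claim gives
$w_0\in A$. Suppose $w_{i-1}\in A$. By Lemma \ref{lift}, applied to $\nu$, we
have $(w_{i-1},z_i)\sim(w',z_i')$ for some $w'$, so the Claim gives $w_i\in A$.
Hence $gy\inv h=w_k\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $B=M$ and $Q=q$. Let $a\equiv b$ be elements of $\tG$. By (M) we have
$ab\inv\in S$. Since $a\inv\equiv b\inv$, also $a\inv b\in S$. In particular
$q\inv q\subseteq S$.

\smallskip
\emph{Normality.} Given $a\equiv b$ and $c$ in $\tG$, choose $c'$ with
$(c,a)\equiv(c',b)$. Then
\begin{equation}\label{conj}
c\,(ab\inv)\,c\inv=(ca)(c'b)\inv\cdot c'c\inv\in S .
\end{equation}
This applies to each generator of $S$, so $S$ is normal in $\tG$.

\smallskip
\emph{The coset.} Fix $a\in q$, and let $\nu=\{D\inv:D\in\mu\}$. This is an
invariant S1-ideal, it is right invariant because $\mu$ is left invariant, and
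$y=a\inv$ is $\nu$-wide. For $h\in S$, Proposition \ref{key} gives $g\in q\inv$
with $gah\in q\inv q$; so $ah\in qq\inv q$. Therefore
\[
aS\subseteq qq\inv q\subseteq qS=aS .
\]
So $qq\inv q=aS$, and $(q\inv q)^2=q\inv aS=S$. It follows that $S$ is
$\bigwedge$-definable over $M$. It is wide, as it contains $a\inv q$.

\smallskip
\emph{Wide elements.} Let $y\in S$ be wide. Proposition \ref{key}, with
$\nu=\mu$ and $h=y$, gives $g\equiv y$ with $g\in q\inv q$. Hence
$y\in q\inv q$. In other words, every element of $S\smallsetminus q\inv q$ lies
in an $M$-definable member of $\mu$.
\end{proof}

\subsection{Complements}

The proof of Theorem \ref{main} is complete. We now record what else the
argument gives.

\begin{proof}[Proof of Theorem \ref{general}]
Let $M\supseteq B$ be a small model. An $M$-indiscernible sequence is
$B$-indiscernible, so by (M) over $M$ we have $ab\inv\in S$ whenever
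$a,b\in\tG$ have the same type over $M$. Thus $S$ has bounded index. Let $T$ be
any invariant subgroup of bounded index. A long enough indiscernible sequence
$(z_i)$ in $\tG$ has $z_iz_j\inv\in T$ for some $i<j$, and then
$z_0z_1\inv\in T$ by invariance. So $S\subseteq T$, and $S$ is the group named
in the statement.

If $z\sim z'$, then by (R) over $M$, some $B$-conjugate of $(z,z')$ begins an
$M$-indiscernible sequence. So $z,z'$ have the same type over a $B$-conjugate of
$M$. Using \eqref{conj} over that model, we see that $S$ is normal.

Let $Q$ be as in the statement; such sets exist because $\mu$ is proper. As
above, Proposition \ref{key} with $\nu=\mu$ and $h=y$ shows that every wide
$y\in S$ lies in $Q\inv Q$. The set
\[
N=\{gy\inv: g,y\in Q,\ g\sim y\}\subseteq S
\]
is symmetric and $\bigwedge$-definable over $B$. It is wide, by Lemma
\ref{partner} and right invariance. Given $h\in S$, take $w\in N$ wide over
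$Bh$. Both $w$ and $wh$ are wide elements of $S$, so
$h=w\inv(wh)\in(Q\inv Q)^2$. Finally, applying this inclusion to $N$ in place of
$Q$ gives $N\subseteq S=N^4$. So $S$ is $\bigwedge$-definable over $B$, and
wide.
\end{proof}

\begin{rem}
The proof also accounts for refinements of the kind listed after
\cite[Theorem 3.5]{H}. Let $B=M$ and $Q=q$.
\begin{enumerate}
\item Proposition \ref{key} was proved with the symmetric invariant set $A$ in
place of $Q\inv Q$. So $qy\cap q$ is wide for every wide $y\in S$, and $S=AA$.

\item (Left invariance.) Since $q\inv q\subseteq S$, Theorem \ref{general} gives
every assertion of Theorem \ref{main}, except the one on $qq\inv q$, from right
invariance alone. For that assertion, note that S1 is used for $\nu$ only to
know that the intersection in Lemma \ref{lift} is nonempty. So it suffices to
have an $M$-invariant, left invariant ideal $J$ that contains the formulas
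dividing over $M$, and for which $q$ is wide; take $\nu=\{D\inv:D\in J\}$.

\item (Locality.) Suppose $1\in X=X\inv$ and $q\subseteq X$. Then Theorem
\ref{main} remains true if S1 is assumed only for subsets of $X^3$. To see this,
allow only $z,z'\in X^2$ in the definition of $S$. The proof of Proposition
\ref{key} applies S1 inside $qz_i\subseteq X^3$, inside $q\inv q\subseteq X^2$,
and inside $qg$. For the coset we have $qg\subseteq X^2$. For wide elements we
have $qg\subseteq qS=qq\inv q\subseteq X^3$. For normality, once $S$ is known to
be generated by $q\inv q$, we need \eqref{conj} only for $a,b,c\in X$.
\end{enumerate}
\end{rem}

\end{document}
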